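\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\cupp}{\operatorname{cup}}
\newcommand{\height}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Cup-length of oriented Grassmann manifolds via power sums]{Cup-length of oriented Grassmann manifolds via power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colovi\'c and Prvulovi\'c, conjectured by Fukaya, which determines the $\mathbb Z_2$-cup-length of the Grassmann manifold $\widetilde G_{n,3}$ of oriented $3$-planes in $\mathbb R^n$. The proof rests on a pair of inequalities that decides which monomials in the Stiefel--Whitney classes of the canonical bundle are nonzero. The heights of these classes follow as well.
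\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The \emph{$\mathbb Z_2$-cup-length} $\cupp_{\mathbb Z_2}(X)$ of a finite complex $X$ is the largest number of factors in a nonzero product of positive dimensional classes from $H^*(X;\mathbb Z_2)$. Any cover of $X$ by open sets contractible in $X$ has more than $\cupp_{\mathbb Z_2}(X)$ members, which makes this number the standard tool for estimating the Lyusternik--Shnirel'man category from below.

For the Grassmannians $G_{n,k}$ of $k$-planes in $\mathbb R^n$, the study of this invariant goes back to \cite{Berstein,Hiller,Stong}. For their double covers $\widetilde G_{n,k}$, which consist of oriented $k$-planes, the first difficult case is $k=3$. Fukaya \cite{Fukaya} predicted the value of $\cupp_{\mathbb Z_2}(\widetilde G_{n,3})$ from computer calculations and verified it for $n=2^t-1$ (his parameter $n$ is our $n-3$). After the partial results of \cite{Korbas:Cup,Korbas:ChRank,KorbasRusin,Rusin,PPR}, Colovi\'c and Prvulovi\'c settled the whole conjecture.

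\begin{theorem}[\cite{CP}]\label{thm1}
Let $t\ge3$ and $2^t-1\le n<2^{t+1}-1$. Then
\[\cupp_{\mathbb Z_2}(\widetilde G_{n,3})=\begin{cases}
2^t-3,& 2^t-1\le n\le2^t+2^{t-1}-2,\\
2^t-2,& n=2^t+2^{t-1}-1,\\
2^t-1,& n=2^t+2^{t-1},\\
n-2^s-1,& 2^{t+1}-2^{s+1}<n\le2^{t+1}-2^s \quad (1\le s\le t-2).
\end{cases}\]
\end{theorem}

They also found the heights of the Stiefel--Whitney classes $\widetilde w_2$ and $\widetilde w_3$ of the canonical bundle over $\widetilde G_{n,3}$. Here the \emph{height} $\height(a)$ of a class $a$ is the exponent of its last nonzero power.

\begin{theorem}[\cite{CP}]\label{thm2}
Let $t\ge3$ and $2^t-1\le n<2^{t+1}-1$. Then
\begin{align*}
\height(\widetilde w_2)&=\begin{cases}
2^t-4,& 2^t-1\le n\le2^t+2^{t-1},\\
2^{t+1}-3\cdot2^s-1,& 2^{t+1}-2^{s+1}<n\le2^{t+1}-2^s \quad (1\le s\le t-2),
\end{cases}\\
\height(\widetilde w_3)&=\max\{2^{t-1}-2,\,n-2^t-1\}.
\end{align*}
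\end{theorem}

The proof of Theorem \ref{thm1} in \cite{CP}, the only one we know of, has three stages. A Gr\"obner basis for the ideal of relations between $\widetilde w_2$ and $\widetilde w_3$ is constructed for each $n$. Theorem \ref{thm2} is then obtained from a series of polynomial identities. Finally, a case analysis combines these results with the computation of the characteristic rank in \cite{PPR} and the description of the indecomposable classes in \cite{BasuChakraborty}.

In this paper we use none of these ingredients. We deduce both theorems from the following criterion, in which $\langle e\rangle$ denotes the largest power of two not exceeding the positive integer $e$.

\begin{theorem}\label{thm3}
Let $t\ge3$ and $2^t-1\le n<2^{t+1}-1$, and let $b,c\ge0$. Then $\widetilde w_2^b\widetilde w_3^c\neq0$ in $H^*(\widetilde G_{n,3};\mathbb Z_2)$ if and only if
\begin{equation}\label{criterion}
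b+3\langle c+1\rangle<2^t\qquad\text{or}\qquad b+3\langle c+2^{t+1}-n\rangle<2^{t+1}.
\end{equation}
\end{theorem}

The idea is that the relations between $\widetilde w_2$ and $\widetilde w_3$, once multiplied by $w_3$, become power sums $x^m+y^m+z^m$ of three linear forms with $x+y+z=0$. This turns the problem into one of membership in the ideal $(x^m,y^m,z^m)$. A divisibility argument reduces it to the case where $m$ is a power of two. In that case Cardano's substitution $w_2=uv$, $w_3=u^3+v^3$ makes the answer visible. From topology we need only Borel's description of $H^*(G_{n,3};\mathbb Z_2)$, the Gysin sequence and Poincar\'e duality.

Several parts of the argument have precedents. For $n=2^t-1$, Fukaya described the nonzero monomials by means of a Gr\"obner basis \cite[Section 4]{Fukaya}. Computing with the formal roots of the canonical bundle is the method of Stong \cite{Stong}. The ideals $(x^a,y^b,(x+y)^c)$ in positive characteristic were studied by Han \cite{Han} and Monsky \cite{Monsky}, and Lemma \ref{twopowers} is an elementary statement in that spirit. Closest to our reduction is the work of Matszangosz and Wendt \cite{MW}, who obtain the syzygies among the relations by ascending and descending from the two powers of two adjacent to $n$. The two inequalities in (\ref{criterion}) are a counterpart of their two syzygies. Suboti\'c \cite{Subotic} also passes to the next power of two, in order to get lower bounds for $\widetilde G_{n,4}$. The dimension count that ends our proof follows \cite[Section 5]{Fukaya}, \cite[Theorem 5.3]{CP} and \cite[Theorem 4.2]{Subotic}. No result of these papers is assumed below.

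Section \ref{prel} recalls the topological facts we need. Theorem \ref{thm3} is proved in Section \ref{powersums}. We deduce Theorem \ref{thm2} from it in Section \ref{heights} and, independently, Theorem \ref{thm1} in Section \ref{cup-length}.

From now on cohomology is taken with $\mathbb Z_2$ coefficients. We fix $n$ and $t$ as in the theorems, and define $s$ by $2^s=\langle2^{t+1}-n\rangle$. Thus $1\le s\le t$ and
\begin{equation}\label{defs}
2^{t+1}-2^{s+1}<n\le2^{t+1}-2^s.
\end{equation}
The values $s=t-1$ and $s=t$ together cover the range $2^t-1\le n\le2^t+2^{t-1}$.

\section{Background on the algebra $H^*(\widetilde G_{n,3})$}
\label{prel}

Both $G_{n,3}$ and $\widetilde G_{n,3}$ are closed connected manifolds of dimension $3n-9$. By Borel's theorem \cite{Borel},
\[H^*(G_{n,3})\cong\mathbb Z_2[w_1,w_2,w_3]/(\overline w_{n-2},\overline w_{n-1},\overline w_n),\]
where $w_i$, of degree $i$, corresponds to the $i$-th Stiefel--Whitney class of the canonical bundle, and $\overline w_r$ is the part of degree $r$ in $(1+w_1+w_2+w_3)^{-1}$. The double covering $\pi:\widetilde G_{n,3}\to G_{n,3}$ has the exact Gysin sequence \cite[\S12]{MilnorStasheff}
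\[H^{d-1}(G_{n,3})\xrightarrow{w_1}H^d(G_{n,3})\xrightarrow{\pi^*}H^d(\widetilde G_{n,3})\xrightarrow{\delta}H^d(G_{n,3})\xrightarrow{w_1}H^{d+1}(G_{n,3}).\]
Hence the image $W_n$ of $\pi^*$ is the subalgebra generated by $\widetilde w_2=\pi^*w_2$ and $\widetilde w_3=\pi^*w_3$, and
\begin{equation}\label{presentation}
W_n\cong R/I_n,\qquad\text{where } R=\mathbb Z_2[w_2,w_3],\quad I_n=(g_{n-2},g_{n-1},g_n).
\end{equation}
Here $g_r$ is the part of degree $r$ in $(1+w_2+w_3)^{-1}$, that is,
\begin{equation}\label{recurrence}
g_0=1,\quad g_1=0,\quad g_2=w_2,\qquad g_{r+3}=w_2g_{r+1}+w_3g_r\quad(r\ge0).
\end{equation}
The same sequence gives two more standard facts.

\begin{lemma}\label{gysin}
\textup{(a)} If $d\le n-4$, then $H^d(\widetilde G_{n,3})\subseteq W_n$. In particular, $H^1(\widetilde G_{n,3})=0$.

\textup{(b)} $W_n\cap H^{3n-9}(\widetilde G_{n,3})=0$.
\end{lemma}
\begin{proof}
(a) Borel's presentation has no relations in degrees below $n-2$. So for $d\le n-4$ multiplication by $w_1$ is injective on $H^d(G_{n,3})$. Then $\delta=0$, and $\pi^*$ is onto.

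(b) For $d=3n-9$ we have $H^{d+1}(G_{n,3})=0$, so $\delta$ is a surjection $\mathbb Z_2\to\mathbb Z_2$. It is therefore injective, and $\pi^*=0$.
\end{proof}

\section{Power sums}
\label{powersums}

\subsection{Background on power sums}

Let $\mathbb F_4=\mathbb Z_2(\omega)$, where $\omega^2+\omega+1=0$. In the unique factorization domain $S=\mathbb F_4[u,v]$ consider the linear forms
\[x=u+v,\qquad y=\omega u+\omega^2v,\qquad z=\omega^2u+\omega v.\]
Any two of them are linearly independent, so they are pairwise coprime and $S=\mathbb F_4[x,y]$. We have $x+y+z=0$ and $yz=u^2+uv+v^2$. We make $S$ an $R$-algebra by putting
\begin{equation}\label{cardano}
w_2=xy+yz+zx=uv,\qquad w_3=xyz=u^3+v^3.
\end{equation}

It is classical that $\mathbb Z_2[X,Y,Z]$ is a free module over the polynomial ring on the elementary symmetric functions, with basis $\{X^iY^j\mid0\le i\le2,\ 0\le j\le1\}$ \cite[Chapter IV, \S6, Theorem 1]{Bourbaki}. Factoring out $X+Y+Z$ and extending scalars to $\mathbb F_4$, we see that $S$ is a free $R$-module with a basis containing $1$. So we may regard $R$ as a subring of $S$, and taking the coordinate at $1$ shows that
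\begin{equation}\label{contraction}
I_nS\cap R=I_n.
\end{equation}

Let $p_m=x^m+y^m+z^m$. Since $x$, $y$ and $z$ are the roots of $T^3+w_2T+w_3$, we have $p_{m+3}=w_2p_{m+1}+w_3p_m$. From $p_0=1$ and $p_1=p_2=0$ we get $p_3=w_3$, $p_4=0$ and $p_5=w_2w_3$. Comparison with (\ref{recurrence}) now gives
\begin{equation}\label{newton}
w_3g_r=p_{r+3}\qquad\text{for all }r\ge0.
\end{equation}

We will work with the ideals
\[J_m=(x^m,y^m,z^m)\subseteq S,\qquad m\ge1.\]
If $q$ is a power of two, then raising to the $q$-th power is additive, and therefore
\begin{equation}\label{frobenius}
x^q+y^q=z^q\qquad\text{and}\qquad J_q=(x^q,y^q)=(u^q,v^q).
\end{equation}

\subsection{Membership in the ideal $I_n$}

We first replace $I_n$ by $J_{n+1}$.

\begin{lemma}\label{ItoJ}
A polynomial $f\in R$ belongs to $I_n$ if and only if $w_3f\in J_{n+1}$.
\end{lemma}
\begin{proof}
Put $m=n+1$. By (\ref{newton}), the ideal $P=w_3I_nS$ is generated by $p_m$, $p_{m+1}$ and $p_{m+2}$. These lie in $J_m$, which proves one implication. Note that $P$ also contains
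\[p_{m+1}+xp_m=zy^m+yz^m\qquad\text{and}\qquad p_{m+2}+zp_{m+1}+xyp_m=xy\cdot z^m.\]

Conversely, let $w_3f=Ax^m+By^m+Cz^m$ with $A,B,C\in S$. Modulo $z$ this reads $0\equiv(A+B)x^m$, so $A+B=zD$ for some $D\in S$. Then
\[w_3f=Ap_m+D(zy^m+yz^m)+Ez^m,\qquad\text{where }E=A+C+yD.\]
The first two summands lie in $P$, and in particular they are divisible by $w_3=xyz$. Hence so is the third. This forces $xy\mid E$, and so the third summand lies in $P$ as well. Thus $w_3f\in w_3I_nS$. Canceling $w_3$ and using (\ref{contraction}), we get $f\in I_n$.
\end{proof}

Next we show that $J_m$ is determined by the two powers of two adjacent to $m$.

\begin{lemma}\label{twopowers}
Let $q$ be a power of two, $q\le m\le2q$ and $F\in S$. Then
\[F\in J_m\quad\Longleftrightarrow\quad F\in J_q\ \text{ and }\ w_3^{2q-m}F\in J_{2q}.\]
\end{lemma}
\begin{proof}
Put $i=2q-m$, so that $0\le i\le q$. The direct implication holds because $J_m\subseteq J_q$ and $(xyz)^iJ_m\subseteq J_{m+i}$.

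For the converse, use (\ref{frobenius}) to write
\[F=Ax^q+By^q,\qquad w_3^iF=Cx^{2q}+Dy^{2q}.\]
Then $(w_3^iA+Cx^q)x^q=(w_3^iB+Dy^q)y^q$. Since $x^q$ and $y^q$ are coprime, there is $E\in S$ such that
\[w_3^iA=Cx^q+Ey^q,\qquad w_3^iB=Ex^q+Dy^q.\]
We reduce these two equalities modulo $x^i$, $y^i$ and $z^i$ in turn. The left-hand sides vanish each time. Since $i\le q$, and hence $x^q\equiv y^q\pmod{z^i}$ by (\ref{frobenius}), we find that
\begin{itemize}
\item $x^i$ divides $E$ and $D$;
\item $y^i$ divides $C$ and $E$;
\item $z^i$ divides $C+E$ and $D+E$.
\end{itemize}
Now $x^{2q}+y^{2q}+z^{2q}=0$ gives
\[w_3^iF=(C+E)x^{2q}+(D+E)y^{2q}+Ez^{2q},\]
and the three coefficients are divisible by $(yz)^i$, $(xz)^i$ and $(xy)^i$ respectively. Dividing by $w_3^i=(xyz)^i$, we obtain $F\in J_{2q-i}=J_m$.
\end{proof}

For a power of two, we use the coordinates $u$ and $v$.

\begin{lemma}\label{monomials}
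Let $q$ be a power of two, $b\ge0$ and $e\ge1$. Then $w_2^bw_3^e\notin J_q$ if and only if $b+3\langle e\rangle<q$.
\end{lemma}
\begin{proof}
Put $h=\langle e\rangle$, so that $0\le e-h<h$. By (\ref{cardano}),
\[w_2^bw_3^e=\big(u^{b+3h}v^b+u^bv^{b+3h}\big)(u^3+v^3)^{e-h}.\]
If $b+3h\ge q$, then the first factor lies in $(u^q,v^q)=J_q$.

Suppose that $b+3h<q$. The monomial $u^{b+3h}v^{b+3(e-h)}$ occurs in the product with coefficient $1$: it arises once from $u^{b+3h}v^b$, and it cannot arise from $u^bv^{b+3h}$ because $e-h<h$. Both of its exponents are less than $q$, so the product is not in $(u^q,v^q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By (\ref{presentation}) and Lemma \ref{ItoJ}, $\widetilde w_2^b\widetilde w_3^c\neq0$ if and only if $w_2^bw_3^{c+1}\notin J_{n+1}$. By Lemma \ref{twopowers}, with $q=2^t$ and $m=n+1$, this happens if and only if
\[w_2^bw_3^{c+1}\notin J_{2^t}\qquad\text{or}\qquad w_2^bw_3^{c+2^{t+1}-n}\notin J_{2^{t+1}}.\]
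Lemma \ref{monomials} turns this into (\ref{criterion}).
\end{proof}

\begin{example}
Let $t=3$, that is, $7\le n\le14$. The first inequality in (\ref{criterion}) selects the divisors of $w_2^4$ and of $w_2w_3^2$. The second selects the divisors of $w_2^3w_3^{n-9}$ (if $n\ge9$) and of $w_2^9w_3^{n-13}$ (if $n\ge13$). All other monomials belong to $I_n$. For $n=11$ this can be read off directly from $I_{11}=(w_3^3,\,w_2^5,\,w_2^4w_3)$.
\end{example}

\section{Heights of the Stiefel--Whitney classes}
\label{heights}

\begin{proof}[Proof of Theorem \ref{thm2}]
Putting $c=0$ in (\ref{criterion}), we get
\[\height(\widetilde w_2)=\max\{2^t-4,\ 2^{t+1}-3\cdot2^s-1\}.\]
The second number exceeds $2^t$ if $s\le t-2$, and it is at most $2^{t-1}-1\le2^t-4$ if $s\ge t-1$. This gives the first formula.

Now put $b=0$. For a power of two $q\ge4$, the inequality $3\langle e\rangle<q$ means that $\langle e\rangle\le q/4$, that is, $e<q/2$. So $\widetilde w_3^c\neq0$ if and only if $c+1<2^{t-1}$ or $c+2^{t+1}-n<2^t$. This gives the second formula.
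\end{proof}

\section{The cup-length of $\widetilde G_{n,3}$}
\label{cup-length}

We begin with the cup-length of the subalgebra $W_n$, namely
\[M_n=\max\{b+c\mid\widetilde w_2^b\widetilde w_3^c\neq0\}.\]
The monomials that we use for the lower bound appear in \cite[Table 1]{CP}.

\begin{proposition}\label{Mn}
We have $M_n=\max\{2^t-4,\ n-2^s-2\}$, and $2M_n\ge n-2$.
\end{proposition}
\begin{proof}
Since $e\le2\langle e\rangle-1$, an inequality $b+3\langle e\rangle<q$ implies
\[b+e\le q-\langle e\rangle-2.\]
In the first inequality of (\ref{criterion}) we have $e=c+1$ and $\langle e\rangle\ge1$, so it implies $b+c\le2^t-4$. In the second we have $e=c+2^{t+1}-n$ and $\langle e\rangle\ge2^s$, so it implies $b+c\le n-2^s-2$. Hence $M_n$ is at most the stated maximum.

The pair $(b,c)=(2^t-4,0)$ satisfies the first inequality, so $M_n\ge2^t-4$. If $s=t$, then $n\le2^t$ by (\ref{defs}). In that case the maximum is $2^t-4$ and $2M_n=2^{t+1}-8\ge2^t\ge n$, so both claims hold.

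If $s\le t-1$, then the integers
\[b=2^{t+1}-3\cdot2^s-1,\qquad c=n-2^{t+1}+2^{s+1}-1\]
are nonnegative (for $c$, see (\ref{defs})). They satisfy the second inequality, because $\langle c+2^{t+1}-n\rangle=\langle2^{s+1}-1\rangle=2^s$. So $M_n\ge b+c=n-2^s-2$, which proves the formula. Adding the two lower bounds and using $2^t-2^s\ge4$, we get
\[2M_n\ge(2^t-4)+(n-2^s-2)\ge n-2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose a nonzero class $\widetilde w_2^b\widetilde w_3^c$ with $b+c=M_n$. By Lemma \ref{gysin}(b) its dimension is less than $3n-9$. By Poincar\'e duality, its product with some positive dimensional class is nonzero. Hence $\cupp_{\mathbb Z_2}(\widetilde G_{n,3})\ge M_n+1$.

Suppose that some product of $M_n+2$ homogeneous positive dimensional classes is nonzero. At most $M_n$ of the factors lie in $W_n$, since a product of more than $M_n$ such factors is a sum of monomials $\widetilde w_2^b\widetilde w_3^c$ with $b+c>M_n$. By Lemma \ref{gysin}(a), two of the factors therefore have dimension at least $n-3$, and each of the other $M_n$ has dimension at least $2$. By Proposition \ref{Mn}, the dimension of the product is at least
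\[2(n-3)+2M_n\ge3n-8>\dim\widetilde G_{n,3},\]
which is impossible. We conclude that
\[\cupp_{\mathbb Z_2}(\widetilde G_{n,3})=M_n+1=\max\{2^t-3,\ n-2^s-1\}.\]

It remains to evaluate this maximum using (\ref{defs}).
\begin{itemize}
\item If $s=t$, then $n\le2^t$, and the maximum is $2^t-3$.
\item If $s=t-1$, then $2^t<n\le2^t+2^{t-1}$. The number $n-2^{t-1}-1$ exceeds $2^t-3$ only for $n=2^t+2^{t-1}-1$ and $n=2^t+2^{t-1}$, where it equals $2^t-2$ and $2^t-1$ respectively.
\item If $s\le t-2$, then $n-2^s-1\ge2^{t+1}-3\cdot2^s>2^t$, and the maximum is $n-2^s-1$.
\end{itemize}
These are the values stated in the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BasuChakraborty}
S.\ Basu and P.\ Chakraborty, \emph{On the cohomology ring and upper characteristic rank of Grassmannian of oriented $3$-planes}, J.\ Homotopy Relat.\ Struct.\ \textbf{15} (2020), 27--60.

\bibitem{Berstein}
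I.\ Berstein, \emph{On the Lusternik--Schnirelmann category of Grassmannians}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{79} (1976), 129--134.

\bibitem{Borel}
A.\ Borel, \emph{La cohomologie mod $2$ de certains espaces homog\`enes}, Comment.\ Math.\ Helv.\ \textbf{27} (1953), 165--197.

\bibitem{Bourbaki}
N.\ Bourbaki, \emph{Algebra II, Chapters 4--7}, Springer, Berlin, 1990.

\bibitem{CP}
U.\ A.\ Colovi\'c and B.\ I.\ Prvulovi\'c, \emph{Cup-length of oriented Grassmann manifolds via Gr\"obner bases}, J.\ Algebra \textbf{642} (2024), 256--285; arXiv:2305.09862.

\bibitem{Fukaya}
T.\ Fukaya, \emph{Gr\"obner bases of oriented Grassmann manifolds}, Homology Homotopy Appl.\ \textbf{10} (2008), no.\ 2, 195--209.

\bibitem{Han}
C.\ Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}, Ph.D.\ thesis, Brandeis University, 1991.

\bibitem{Hiller}
H.\ L.\ Hiller, \emph{On the cohomology of real Grassmanians}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{257} (1980), 521--533.

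\bibitem{Korbas:Cup}
J.\ Korba\v s, \emph{The cup-length of the oriented Grassmannians vs a new bound for zero-cobordant manifolds}, Bull.\ Belg.\ Math.\ Soc.\ Simon Stevin \textbf{17} (2010), 69--81.

\bibitem{Korbas:ChRank}
J.\ Korba\v s, \emph{The characteristic rank and cup-length in oriented Grassmann manifolds}, Osaka J.\ Math.\ \textbf{52} (2015), 1163--1172.

\bibitem{KorbasRusin}
J.\ Korba\v s and T.\ Rusin, \emph{On the cohomology of oriented Grassmann manifolds}, Homology Homotopy Appl.\ \textbf{18} (2016), 71--84.

\bibitem{MW}
\'A.\ K.\ Matszangosz and M.\ Wendt, \emph{The mod $2$ cohomology rings of oriented Grassmannians via Koszul complexes}, arXiv:2310.11129.

\bibitem{MilnorStasheff}
J.\ W.\ Milnor and J.\ D.\ Stasheff, \emph{Characteristic Classes}, Ann.\ of Math.\ Studies 76, Princeton University Press, 1974.

\bibitem{Monsky}
P.\ Monsky, \emph{Mason's theorem and syzygy gaps}, J.\ Algebra \textbf{303} (2006), 373--381.

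\bibitem{PPR}
Z.\ Z.\ Petrovi\'c, B.\ I.\ Prvulovi\'c and M.\ Radovanovi\'c, \emph{Characteristic rank of canonical vector bundles over oriented Grassmann manifolds $\widetilde G_{3,n}$}, Topology Appl.\ \textbf{230} (2017), 114--121.

\bibitem{Rusin}
T.\ Rusin, \emph{A note on the characteristic rank of oriented Grassmann manifolds}, Topology Appl.\ \textbf{216} (2017), 48--58.

\bibitem{Stong}
R.\ E.\ Stong, \emph{Cup products in Grassmannians}, Topology Appl.\ \textbf{13} (1982), 103--113.

\bibitem{Subotic}
A.\ Suboti\'c, \emph{Cup-length of oriented Grassmann manifolds $\widetilde G_{n,4}$}, arXiv:2612.00495.

\end{thebibliography}

\end{document}
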